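\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dcm}{d_{\mathrm{CM}}}

\title{Sporadic points on Shimura curves: the classification for $X_0^D(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Shimura curves $X_0^D(N)_{/\Q}$ with $D>1$ that have a sporadic point. Exactly $77$ of them have none, and every other one has a sporadic CM point. This settles the $56$ cases left open by Saia and Padurariu--Saia, and covers non-CM points as well. For sporadic CM points on $X_1^D(N)_{/\Q}$, we reduce the number of undecided pairs $(D,N)$ from $263$ to $120$.
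\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a curve $X_{/\Q}$, let $\delta(X)$ be the least $d$ for which $X$ has infinitely many closed points of degree $d$. A closed point of degree less than $\delta(X)$ is called \textbf{sporadic}. On modular and Shimura curves, the main supply of such points comes from complex multiplication (CM). Clark--Genao--Pollack--Saia \cite{CGPS22} decided whether $X_0(N)$ has a sporadic CM point for all but $106$ levels. Derickx--Najman \cite{DN25} recently finished that classification and extended it to all non-cuspidal points.

This paper concerns the Shimura curves $X_0^D(N)$ and $X_1^D(N)$. Throughout, $D>1$ is the discriminant of an indefinite quaternion algebra $B$ over $\Q$ and $N$ is coprime to $D$. Saia \cite{Sai24} described the CM loci of these curves. He deduced that $X_0^D(N)$ has a sporadic CM point outside a list of $393$ pairs $(D,N)$, and that $X_1^D(N)$ has one outside a list of $394$ \cite[Thm.~1.4]{Sai24}. Padurariu--Saia \cite{PS25a} then showed that $\delta(X_0^D(N))=2$ exactly for the set $\mathcal{Q}$ of $73$ pairs in Table \ref{tab:Q}. Their work left the existence of a sporadic CM point undecided for $56$ curves $X_0^D(N)$ and $263$ curves $X_1^D(N)$.

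Our main result is the sharp form of Saia's theorem for $X_0^D(N)$, with no restriction to CM points. Put
\[ \mathcal{E}:=\{(51,5),\ (95,3),\ (111,2),\ (134,3)\}. \]

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $X_0^D(N)_{/\Q}$ has a sporadic point.
\item $X_0^D(N)_{/\Q}$ has a sporadic CM point.
\item $(D,N)$ is not one of the $77$ pairs in $\mathcal{Q}\cup\mathcal{E}$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) fails for non-cuspidal points on classical modular curves, at the levels $15$, $17$, $21$ and $37$ \cite{DN25}. The four new exceptions in (3) are explained by the next result.

\begin{theorem}\label{thm:four}
For $(D,N)\in\mathcal{E}$, the curve $X_0^D(N)_{/\Q}$ has infinitely many points of degree $4$ and no point of smaller degree.
\end{theorem}

For $X_1^D(N)$ we obtain an improvement, but not a complete classification. If $\phi(N)\le 2$, then $X_1^D(N)=X_0^D(N)$ and Theorem \ref{thm:main} applies. For the other levels we prove the following.

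\begin{theorem}\label{thm:X1}
Suppose that $\phi(N)>2$ and that $(D,N)$ is not one of the $120$ pairs in Table \ref{tab:X1}. Then $X_1^D(N)_{/\Q}$ has a sporadic CM point if and only if
\[ (D,N)\notin\{(6,11),(6,23),(6,71),(10,11),(10,17),(10,23),(10,29)\}. \]
\end{theorem}

The paper runs as follows. Background is collected in \S\ref{sec:bg}. In \S\ref{sec:bound} we prove a lower bound for $\delta$ that improves, for the curves we need, on the combination of the theorems of Frey \cite{Fre94} and Abramovich \cite{Abr96} used in \cite{Sai24}. In \S\ref{sec:X0} we find sporadic CM points on $52$ of the $56$ undecided curves. The other four are treated in \S\ref{sec:four}, which completes the proofs of Theorems \ref{thm:main} and \ref{thm:four}. Theorem \ref{thm:X1} is proved in \S\ref{sec:X1}.

As in \cite{DN25}, we use results of Kadets--Vogt \cite{KV25} to reduce to maps onto curves of genus at most $1$. Bounding the degree of such a map by counting supersingular points is an idea of Ogg (see \cite{Ogg83}). Mercuri--Padurariu--Saia--Stirpe \cite{MPSS25} determined the tetragonal curves $X_0^D(N)_{/\Q}$ up to $32$ cases, so our work overlaps with theirs when the target is $\PP^1$; we must handle elliptic targets too. The quotients used in Proposition \ref{prop:quartic} belong to the family of low-genus Atkin--Lehner quotients studied in \cite{PS25b}. Like Bruin--Najman \cite{BN15}, we control quadratic points through a hyperelliptic curve whose Jacobian has rank $0$. In place of equations and a computation of the Mordell--Weil group, we use the Eichler--Shimura relation at the prime $N$.

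We rely on the lists of \cite{Sai24,PS25a} and on a few entries of standard tables \cite{Cre97,LMFDB}. The remaining calculations involve only Kronecker symbols and class numbers, and can be checked by hand.

\section{Background}\label{sec:bg}

\subsection{Shimura curves}
Let $\psi$ be the Dedekind psi function and put $\mu(D,N):=\phi(D)\psi(N)$. We set
\[ \mu(X_0^D(N)):=\mu(D,N),\qquad \mu(X_1^D(N)):=\mu(D,N)\,\phi(N)/2\quad(N\ge3). \]
Each of these curves $X$ has hyperbolic area $\pi\mu(X)/3$. If $X$ has no elliptic points, as is the case for $X_1^D(N)$ when $N\ge4$, its genus is $1+\mu(X)/12$. We have $X(\mathbb{R})=\emptyset$ \cite{Sh75}, so all closed points have even degree. We write $\dcm(X)$ for the least degree of a CM point on $X$.

The Atkin--Lehner involutions $w_m$, for $m\parallel DN$, form an elementary abelian $2$-group $W$ of automorphisms of $X=X_0^D(N)$ over $\Q$. Let $\fix(m)$ be the number of geometric fixed points of $w_m$. For $W'\le W$, the Riemann--Hurwitz formula reads
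\begin{equation}\label{eq:RH}
2g(X)-2=\#W'\cdot\big(2g(X/W')-2\big)+\sum_{1\ne w_m\in W'}\fix(m).
\end{equation}

\subsection{CM points}
Let $R$ be the order of discriminant $\Delta=f^2\Delta_K$ in an imaginary quadratic field $K$. Let $\CM(\Delta)\subset X_0^D(N)(\overline{\Q})$ be the set of points that come from optimal embeddings of $R$ into an Eichler order of level $N$ in $B$. This is the convention of \cite{GR06}; it gives the same CM points as that of \cite{Sai24}, but may attach different orders to them. By \cite[Thms.~1 and 2]{Ogg83},
\begin{equation}\label{eq:eichler}
\#\CM(\Delta)=h(\Delta)\prod_{p\mid DN}\nu_p(\Delta)
\end{equation}
for explicit local factors $\nu_p$. Put $\epsilon_p=1$ if $p\mid f$, and $\epsilon_p=\big(\frac{\Delta_K}{p}\big)$ otherwise. Then $\nu_p=1-\epsilon_p$ for $p\mid D$, and $\nu_p=1+\epsilon_p$ for $p\parallel N$. If $p^2\mid N$ and $p\nmid f$, then $\nu_p$ is $2$ when $p$ splits in $K$ and $0$ otherwise. If $4\parallel N$ and $2\parallel f$, then $\nu_2=3+\big(\frac{\Delta_K}{2}\big)$.

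For squarefree $m>1$, the fixed locus of $w_m$ consists of $\CM(-4m)$, together with $\CM(-m)$ if $m\equiv3\pmod4$ and $\CM(-4)$ if $m=2$ \cite[p.~283]{Ogg83}. Thus \eqref{eq:eichler} computes $\fix(m)$. The class numbers we need are the following.
\[
\begin{array}{c|l||c|l}
h(\Delta)&-\Delta&h(\Delta)&-\Delta\\ \hline
2&15,20,24,35,36,40,51,52,60,123&14&536\\
3&23,31&16&1140,1608,2040,2760\\
4&39,84,96,120,156,180,340,408&20&776,920\\
6&140,204&24&2184,2408,3720\\
8&95,111,380,444,552,1380&40&7224,11640\\
12&255,728,744,780,888,1020&&
\end{array}
\]
The class groups of discriminant $-84$, $-96$ and $-180$ have exponent $2$.

Let $H$ be the ring class field of $R$, and write $\sigma_{\mathfrak a}\in\operatorname{Gal}(H/K)$ for the Artin symbol of an ideal $\mathfrak a$.

\begin{theorem}[Shimura, Gonz\'alez--Rotger {\cite[\S5]{GR06}}]\label{thm:GR}
Let $P\in\CM(\Delta)$. Then $K(P)=H$, so $h(\Delta)\le\deg P\le 2h(\Delta)$. If $N$ is squarefree, the following also hold.
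\begin{enumerate}
\item If some prime dividing $DN$ does not divide $\Delta$, then $\deg P=2h(\Delta)$.
\item If $f=1$ and $\ell\mid DN$ ramifies in $K$, say $\ell R=\mathfrak l^2$, then $w_\ell P=P^{\sigma_{\mathfrak l}}$.
\item If $f=1$, the complex conjugate of $P$ is $w_mP^\sigma$ for some $\sigma\in\operatorname{Gal}(H/K)$, where $m=DN/\gcd(DN,\Delta)$.
\end{enumerate}
\end{theorem}

\subsection{Reduction at good primes}\label{sec:red}
Let $p\nmid DN$, and let $F$ denote the $p$-power Frobenius map of any curve over $\F_p$. We use three standard facts (see \cite{Ih81,Ogg83,Buz97}).
\begin{itemize}
\item[(R1)] By Eichler's mass formula, the reduction of $X=X_0^D(N)$ or $X_1^D(N)$ has at least $(p-1)\mu(X)/12$ supersingular points. On $X_0^D(N)$ they are fixed by $F^2$. On $X_1^D(N)$, the map $F^2$ acts on them as the diamond automorphism $\langle p\rangle^{\pm1}$, the sign being a matter of convention.
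\item[(R2)] By the theory of canonical lifts, the points of $X_0^D(N)$ in the sets $\CM(\Delta)$ with $\big(\frac{\Delta}{p}\big)=1$ have pairwise distinct ordinary reductions. On these, $F$ acts as $\sigma_{\mathfrak p}$ for a prime $\mathfrak p$ above $p$.
\item[(R3)] The Hecke correspondence $T_p$ on $X_0^D(N)$ reduces to the sum of the graph of $F$ and its transpose.
\end{itemize}

\begin{lemma}\label{lem:ES}
Let $p\nmid DN$.
\begin{enumerate}
\item If no field $\Q(\sqrt{t^2-4p})$ with $t\in\Z$ and $t^2<4p$ splits $B$, then $X_0^D(N)(\F_p)=\emptyset$.
\item If $DN$ is even and squarefree, then at least $h(-4pDN)/2$ points $x\in X_0^D(N)(\overline{\F}_p)$ satisfy $Fx=w_{DN}x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in W$. Its graph meets the graph of $F$ and its transpose transversally. By (R3), the intersection number of $T_p$ with the graph of $w$ is therefore $2\,\#\{x:Fx=wx\}$. In characteristic $0$ the two correspondences meet only at CM points, so they have no common component.

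For $w=1$, a point of intersection comes from an elliptic element of reduced norm $p$ in the Eichler order. Such an element generates one of the fields in (1), which proves that part.

For (2), the set $\CM(-4pDN)$ has $h(-4pDN)$ elements. The ideals of norm $p$ and $DN$ in $\Z[\sqrt{-pDN}]$ lie in the same class. So each $P$ in this set has $w_{DN}P=P^{\sigma_{\mathfrak p}}\in T_p(P)$ by Theorem \ref{thm:GR}(2), and contributes at least $1$ to the intersection number.
\end{proof}

\subsection{Curves with many points of low degree}

\begin{theorem}[Kadets--Vogt]\label{thm:KV}
Let $X_{/\Q}$ be a smooth, projective, geometrically integral curve, and put $d=\delta(X)$. Suppose that $X$ has no map of degree $d$ over $\Q$ to $\PP^1$ or to an elliptic curve. Then:
\begin{enumerate}
\item there is an effective divisor $A$ of degree $d$ on $X$ with $\dim|2A|\ge2$;
\item if $d=4$, then $g(X)\le7$.
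\end{enumerate}
\end{theorem}

Part (1) is \cite[Prop.~3.3]{KV25}, and part (2) combines \cite[Thm.~1.2(1) and Thm.~1.3]{KV25}.

\section{A lower bound for $\delta$}\label{sec:bound}

For a prime $p$, put $\kappa_p:=12(p+1)^2/(p-1)$. Thus
\[ \kappa_2=108,\quad\kappa_3=96,\quad\kappa_5=108,\quad\kappa_7=128,\quad\kappa_{11}=172.8. \]
The Frey--Abramovich method gives $\delta(X)\ge\mu(X)/201.7$. It uses a pencil in $|2A|$, and we gain by using a net.

\begin{theorem}\label{thm:bound}
Let $X$ be a curve $X_0^D(N)$ or $X_1^D(N)$ without elliptic points, and let $p\nmid DN$ be prime. Then
\[ \delta(X)\ge\frac{\mu(X)}{\max\{151.3,\ \kappa_p\}}. \]
\end{theorem}

\begin{proof}
Put $d=\delta(X)$. Suppose first that there is a map $\varphi:X\to E$ of degree $d$ to an elliptic curve over $\Q$. Then $E$ has good reduction at $p$, and by the N\'eron mapping property $\varphi$ reduces to a map of degree $d$. By (R1), there is an automorphism $\alpha$ of $X$ such that
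\[ F^2\circ\varphi-\varphi\circ\alpha:X_{\F_p}\longrightarrow E_{\F_p} \]
vanishes at every supersingular point. The square root of the degree satisfies the triangle inequality on maps to $E$, so this map has degree between $d(p-1)^2>0$ and $d(p+1)^2$. Hence $(p-1)\mu(X)/12\le d(p+1)^2$, that is, $\mu(X)\le\kappa_pd$.

Otherwise there is a divisor $A$ of degree $d$ with $\dim|2A|\ge2$. Indeed, we take a fiber if $X$ has a map of degree $d$ to $\PP^1$, and apply Theorem \ref{thm:KV}(1) if it does not. We obtain a holomorphic map $X(\mathbb C)\to\PP^2(\mathbb C)$ of degree $e\le2d$ whose image lies in no line. For such a map, the inequality of Bourguignon--Li--Yau \cite{BLY94} states that the first non-zero Laplace eigenvalue satisfies
\[ \lambda_1\cdot\operatorname{Area}(X)\le6\pi e. \]
(Branch points are allowed: this is the case $n=2$, $a=0$ of the bound in \cite[\S2.4]{KaVi22}.) By the Jacquet--Langlands correspondence and the Kim--Sarnak bound \cite{Kim03}, we have $\lambda_1\ge975/4096$. Therefore $\mu(X)\le36d/\lambda_1<151.3\,d$.
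\end{proof}

\section{Sporadic CM points on $X_0^D(N)_{/\Q}$}\label{sec:X0}

\subsection{The remaining pairs}\label{sec:56}
Let $\mathcal F\supset\mathcal Q$ be the set of $393$ pairs in \cite[Tables 1 and 2]{Sai24}. Outside $\mathcal F$, the curve $X_0^D(N)$ has a sporadic CM point \cite[Thm.~1.4]{Sai24}. Outside $\mathcal Q$, we have $\delta(X_0^D(N))\ge4$ \cite[Thm.~6.3]{PS25a}, so every quadratic point is sporadic.

Apply \eqref{eq:eichler} to the thirteen discriminants of class number $1$. This produces a quadratic CM point for every pair in $\mathcal F\setminus\mathcal Q$ except the $56$ in Table \ref{tab:56}, in agreement with the count in \cite[Rem.~10.10]{Sai24}. On these $56$ curves all thirteen sets $\CM(\Delta)$ are empty. In particular there are no elliptic points, and the genus is $1+\mu(D,N)/12\ge17$.

For each pair, Table \ref{tab:56} gives a discriminant $\Delta$ with $\CM(\Delta)\neq\emptyset$. For $(51,20)$ and $(119,6)$ we have $h(\Delta)=3$ and $\mu(D,N)=1152$. Thus $\dcm\le6$, while $\delta>7$ by Theorem \ref{thm:bound}, and both curves have sporadic CM points.

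For the other $54$ pairs, $h(\Delta)=2$ and so $\dcm\le4$. For the rest of this section, let $X=X_0^D(N)$ be one of these $54$ curves, and \emph{assume that $X$ has no sporadic CM point}. We will show that $(D,N)\in\mathcal E$. The assumption forces $\delta(X)=4$. By Theorem \ref{thm:KV}(2), there is then a map
\[ \varphi:X\longrightarrow Y \]
of degree $4$ over $\Q$, where $Y$ is $\PP^1$ or an elliptic curve.

\subsection{Point counts}
For $p\nmid DN$, reducing $\varphi$ gives
\begin{equation}\label{eq:count}
\#X(\F_{p^2})\le
\begin{cases}
4(p^2+1)&\text{if }Y=\PP^1,\\
4\big((p+1)^2-a_p(Y)^2\big)&\text{if $Y$ is elliptic.}
\end{cases}
\end{equation}
With (R1), this yields $\mu(D,N)\le4\kappa_p$. That inequality fails for each of the $37$ pairs carrying a subscript $p$ in Table \ref{tab:56}. There remain the four pairs in $\mathcal E$ and thirteen others, which the next four lemmas exclude.

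\begin{lemma}\label{lem:ord}
The pair $(D,N)$ is not $(10,77)$, $(10,87)$, $(111,4)$ or $(143,2)$. If $(D,N,p)$ is $(86,7,3)$ or $(194,3,5)$, then $Y$ is elliptic and $a_p(Y)=0$.
\end{lemma}

\begin{proof}
Each discriminant $\Delta$ below satisfies $\big(\frac{\Delta}{p}\big)=1$ and has class group of exponent $2$. By (R2), it contributes $\#\CM(\Delta)$ ordinary points to $X(\F_{p^2})$.
\[
\begin{array}{c|c|c|c|c|c|c}
(D,N)&p&(p-1)\mu/12&\Delta&\#\CM(\Delta)&\text{total}&4(p+1)^2\\ \hline
(10,77)&3&64&-35&8&72&64\\
(10,87)&7&240&-20,\,-180&8,\,16&264&256\\
(111,4)&5&144&-96&24&168&144\\
(143,2)&3&60&-20&8&68&64\\
(86,7)&3&56&-35&8&64&64\\
(194,3)&5&128&-51,\,-84&8,\,8&144&144
\end{array}
\]
The total is a lower bound for $\#X(\F_{p^2})$, and both claims follow from \eqref{eq:count}.
\end{proof}

\subsection{Involutions with many fixed points}
Suppose that $\varphi\circ w_m\ne\varphi$. Then the function fields of $Y$ and $X/\langle w_m\rangle$ generate that of $X$. The Castelnuovo--Severi inequality \cite[Thm.~3.11.3]{St09} gives
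\[ g(X)\le2g(X/\langle w_m\rangle)+4g(Y)+3, \]
which by \eqref{eq:RH} says that $\fix(m)\le8+8g(Y)$. Hence
\begin{equation}\label{eq:CS}
\fix(m)>16\quad\Longrightarrow\quad\varphi\circ w_m=\varphi.
\end{equation}
The same inequality shows that a curve of genus at least $6$ has at most one involution with quotient of genus at most $1$. Such an involution is therefore central in the automorphism group.

The next table describes some subgroups $W'=\{1,w_{m_1},w_{m_2},w_{m_3}\}$. Its entries come from \eqref{eq:RH} and \eqref{eq:eichler}. The last four rows will be used in \S\ref{sec:four}.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
(D,N)&g(X)&m_1,m_2,m_3&\fix(m_i)&g(X/W')\\ \hline
(6,155)&33&186,\,930,\,5&24,\,24,\,0&3\\
(14,39)&29&182,\,546,\,3&24,\,24,\,0&2\\
(26,21)&33&182,\,546,\,3&24,\,24,\,0&3\\
(35,12)&49&15,\,35,\,21&24,\,24,\,0&7\\
(39,10)&37&39,\,195,\,5&32,\,24,\,0&3\\ \hline
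(51,5)&17&51,\,255,\,5&16,\,24,\,0&0\\
(95,3)&25&95,\,285,\,3&32,\,16,\,0&1\\
(111,2)&19&111,\,222,\,2&32,\,12,\,0&0\\
(134,3)&23&134,\,402,\,3&28,\,16,\,0&1
\end{array}
\end{equation}

\begin{lemma}\label{lem:two}
The pair $(D,N)$ is not $(6,155)$, $(14,39)$, $(26,21)$, $(35,12)$ or $(39,10)$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS} and \eqref{eq:table}, the map $\varphi$ would factor through $X/W'$. Comparing degrees gives $Y\cong X/W'$, which has genus at least $2$.
\end{proof}

\begin{lemma}\label{lem:sixteen}
The pair $(D,N)$ is not $(10,69)$ or $(15,34)$.
\end{lemma}

\begin{proof}
The genera are $33$ and $37$, and $\#W=16$. From \eqref{eq:eichler} we find, respectively,
\[
\begin{array}{c|cccccc}
m&230&5&30&138&345&690\\ \hline
\fix(m)&40&8&8&16&8&16
\end{array}
\qquad
\begin{array}{c|cccccc}
m&255&15&30&85&102&510\\ \hline
\fix(m)&48&16&8&8&8&16
\end{array}
\]
In each case the sum is $2g(X)-2+32$, the largest value that \eqref{eq:RH} allows for $W'=W$. So the other involutions in $W$ have no fixed points.

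Let $w$ be the first involution listed, and put $Z=X/\langle w\rangle$. This curve has genus $7$. By \eqref{eq:CS}, $Y$ is the quotient of $Z$ by an involution $u$, which is central and has $12$ or $16$ fixed points. No two of the other five listed involutions have product $w$. Hence each non-trivial element of $W/\langle w\rangle$ has at most $8$ fixed points on $Z$, and $u\notin W/\langle w\rangle$.

It follows that $(\Z/2\Z)^4$ acts faithfully on $Z$. Point stabilizers are cyclic, so they have order at most $2$. The Riemann--Hurwitz formula then makes $2g(Z)-2=12$ divisible by $8$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twist}
The pair $(D,N)$ is not $(86,7)$ or $(194,3)$.
\end{lemma}

\begin{proof}
For $(86,7)$ we reduce modulo $3$. Lemma \ref{lem:ord} gives $\#Y(\F_3)=4$. Since $\fix(602)=24$, we have $\varphi\circ w_{602}=\varphi$. Every solution of $Fx=w_{602}x$ therefore maps into $Y(\F_3)$, and there are at most $16$ solutions. But Lemma \ref{lem:ES}(2) provides $h(-7224)/2=20$.

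For $(194,3)$ we reduce modulo $5$. Here $\fix(194)=40$, so $Y$ is the quotient of the genus $7$ curve $X/\langle w_{194}\rangle$ by a central involution. Thus $w_3$ and $w_{582}$ induce one and the same automorphism $\alpha$ of the curve $Y$, of the form $y\mapsto\pm y+y_0$. As $a_5(Y)=0$, the equation $Fy=\alpha y$ has $\deg(F\mp1)=6$ solutions. So at most $24$ points $x$ satisfy $Fx\in\{w_3x,w_{582}x\}$.

Lemma \ref{lem:ES}(2) gives $h(-11640)/2=20$ solutions of $Fx=w_{582}x$. In $\Q(\sqrt{-51})$, the primes above $3$ and $5$ lie in the unique non-trivial ideal class. By (R2) and Theorem \ref{thm:GR}(2), the reductions of the eight points of $\CM(-51)$ satisfy $Fx=w_3x$. None of them is among the previous $20$, because $w_{194}$ permutes them without fixed points. We have found $28$ points, a contradiction.
\end{proof}

All pairs outside $\mathcal E$ have now been excluded, and we have proved the following.

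\begin{theorem}\label{thm:exist}
If $(D,N)\notin\mathcal Q\cup\mathcal E$, then $X_0^D(N)_{/\Q}$ has a sporadic CM point.
\end{theorem}

\section{The four exceptional curves}\label{sec:four}

In this section, $(D,\ell)\in\mathcal E$, $X=X_0^D(\ell)$ and $C=X_0^D(1)$. For $D=51,95,111,134$, the curve $C$ has genus $3,7,7,6$, and $w_D$ is its hyperelliptic involution \cite{Ogg83}. We use Ribet's isogeny between the Jacobian of $X_0^D(N)$ and the $D$-new part of $J_0(DN)$. It is compatible with $w_D$ and $w_N$ (see \cite[\S2.1]{MPSS25}).

\subsection{Points of degree at most $4$}

\begin{proposition}\label{prop:quartic}
The curve $Y=X/\langle w_D,w_\ell\rangle$ has infinitely many rational points. Hence $\delta(X)\le4$.
\end{proposition}

\begin{proof}
For $D=51,95,111,134$, take $\Delta=-40,-123,-52,-123$, respectively. In each case $h(\Delta)=2$, both primes dividing $D$ are inert, and $\ell$ is the norm of a non-principal ramified prime ideal. Hence $\CM(\Delta)\ne\emptyset$. By parts (2) and (3) of Theorem \ref{thm:GR}, the Galois orbit of a point of $\CM(\Delta)$ lies in its orbit under $\langle w_D,w_\ell\rangle$. So $Y(\Q)\neq\emptyset$.

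By \eqref{eq:table}, it follows that $Y\cong\PP^1$ for $D=51,111$, and that $Y$ is an elliptic curve for $D=95,134$. In the latter case, $Y$ corresponds to a newform of level $D$ or $D\ell$ fixed by $w_D$. Level $D$ is impossible, since $C/\langle w_D\rangle$ has genus $0$. So $Y$ has conductor $D\ell\in\{285,402\}$, and its newform is fixed by $w_{D\ell}$. Its root number is therefore $-1$. All elliptic curves of these two conductors with root number $-1$ have rank $1$ \cite{Cre97}.
\end{proof}

\subsection{Quadratic points}
We write $\overline P$ for the conjugate of a quadratic point $P$.

\begin{lemma}\label{lem:inert}
A quadratic point $P$ of $X$ is not a CM point, and $\ell$ is inert in $\Q(P)$.
\end{lemma}

\begin{proof}
Suppose that $P\in\CM(\Delta)$. We saw in \S\ref{sec:56} that $h(\Delta)\ne1$. Theorem \ref{thm:GR} then gives $h(\Delta)=2$ and $D\ell\mid\Delta$. But every discriminant of class number $2$ has $|\Delta|\le427$, and none is divisible by $255$, $285$, $222$ or $402$.

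For the second claim it suffices to show that $C(\F_\ell)=\emptyset$. We apply Lemma \ref{lem:ES}(1), checking that some prime dividing $D$ splits in each relevant field.
\begin{itemize}
\item For $\ell=5$, the field discriminants are $-20,-11$, where $3$ splits, and $-19,-4$, where $17$ splits.
\item For $\ell=3$, they are $-3,-8,-11$. The prime $67$ splits in all three, $19$ splits in the first two, and $5$ splits in the last.
\item For $\ell=2$, they are $-8$, where $3$ splits, and $-7,-4$, where $37$ splits. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:local}
No quadratic point $P$ of $X$ satisfies $\overline P=w_\ell P$ or $\overline P=w_DP$.
\end{lemma}

\begin{proof}
Such a point gives a rational point on $X/\langle w_\ell\rangle$ or $X/\langle w_D\rangle$. Write $D=pq$ with
\[ (p,q)=(17,3),\ (5,19),\ (3,37),\ (2,67). \]
We apply Ogg's criterion for $\Q_p$-points \cite[Th\'eor\`eme, p.~206]{Ogg85}, which is restated in \cite[\S3.2]{PS25a}. Since the level exceeds $1$ and $X$ has no elliptic points, it gives $X(\Q_p)=\emptyset$, and then two necessary conditions:
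\begin{itemize}
\item $X/\langle w_\ell\rangle$ has a $\Q_p$-point only if $D\ell/p\in\{\ell,2\ell\}$;
\item $X/\langle w_D\rangle$ has a $\Q_p$-point only if $\sqrt{-q}$ lies in an Eichler order of level $\ell$ in the definite quaternion algebra of discriminant $q$.
\end{itemize}
The first fails because $q>2$. The second fails for $D\ne111$, because $\ell$ is then odd and inert in $\Q(\sqrt{-q})$.

It remains to exclude $\overline P=w_{111}P$ on $X_0^{111}(2)$. By Lemma \ref{lem:inert}, the image of $P$ on $C$ reduces modulo $2$ to a point $x$ with $Fx=w_{111}x$. The abelian surface underlying $x$ then has an endomorphism $\beta$ of reduced norm $222$ that commutes with the quaternionic multiplication.

Suppose that $x$ is ordinary. Then $\beta$ generates an imaginary quadratic field in which $2$ splits, while $3$ and $37$ do not. As $3$ and $37$ exactly divide the norm of $\beta$, they ramify and divide its trace. The trace has absolute value at most $2\sqrt{222}<111$, so it is $0$. The field is thus $\Q(\sqrt{-222})$, in which $2$ ramifies. This contradiction shows that $x$ is supersingular.

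The automorphisms of $x$ therefore lie in the definite quaternion algebra of discriminant $222$. They are $\pm1$, since $37$ splits in both $\Q(i)$ and $\Q(\sqrt{-3})$. Let $\Lambda$ be the ring of Witt vectors of $\overline{\F}_2$. By \cite[\S4]{Buz97}, the completed local ring of the model of $X$ over $\Lambda$ at the reduction of $P$ is $\Lambda[[s,t]]/(st-2)$. This ring has no $\Lambda$-valued point. Yet $P$ provides one, because $2$ is unramified in $\Q(P)$.
\end{proof}

\begin{proposition}\label{prop:noquad}
The curve $X$ has no quadratic points.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $C$. Every weight $2$ newform on $\Gamma_0(D)$, for $D=51,95,111,134$, has non-zero central $L$-value \cite{LMFDB}. So $J(\Q)$ is finite, by Ribet's isogeny and the theorem of Kolyvagin--Logachev \cite{KL89}.

Let $\pi:X\to C$ be the natural map, and put $\Pi=(\pi,\pi\circ w_\ell):X\to C\times C$. The map $\Pi$ is injective on non-CM points. Indeed, two $\ell$-isogenies with the same source and target but different kernels would give a non-scalar endomorphism commuting with the quaternionic multiplication.

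Suppose that $P$ is a quadratic point, and write $\Pi(P)=(Q,Q')$. By Lemma \ref{lem:inert}, the points $Q$ and $Q'$ reduce modulo $\ell$ to points $x,x'\in C(\F_{\ell^2})$, and $\overline Q$ and $\overline{Q'}$ reduce to $Fx$ and $Fx'$. By (R3), either $x'=Fx$ or $x=Fx'$. Since $F^2$ fixes $x$ and $x'$, both equations hold. Hence the class
\[ z=[Q+\overline Q-Q'-\overline{Q'}]\in J(\Q) \]
reduces to $0$. A rational torsion point in the kernel of reduction is $0$ if $\ell$ is odd, and is killed by $2$ if $\ell=2$ (see \cite[Appendix]{Kat81}). Putting $e=1$ for odd $\ell$ and $e=2$ for $\ell=2$, we obtain
\begin{equation}\label{eq:lin}
e(Q+\overline Q)\sim e(Q'+\overline{Q'}).
\end{equation}

If $\overline Q=w_DQ$ and $\overline{Q'}=w_DQ'$, then $\Pi(\overline P)=\Pi(w_DP)$. So $\overline P=w_DP$, contrary to Lemma \ref{lem:local}.

Otherwise, one side of \eqref{eq:lin} contains no fiber of the hyperelliptic map. (Here we use that $Q$ and $Q'$ are not CM points, and so are not fixed by $w_D$.) An effective divisor with this property and of degree $2e\le g(C)$ is the only member of its linear system. Thus $Q+\overline Q=Q'+\overline{Q'}$. As $P$ is not CM, we have $Q'\ne Q$, and so $Q'=\overline Q$. Then $\Pi(\overline P)=(Q',Q)=\Pi(w_\ell P)$. So $\overline P=w_\ell P$, again contrary to Lemma \ref{lem:local}.
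\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:four}]
All closed points have even degree, so Theorem \ref{thm:four} follows from Propositions \ref{prop:quartic} and \ref{prop:noquad}. In particular, there are no sporadic points for $(D,N)\in\mathcal E$. There are none for $(D,N)\in\mathcal Q$ either, since $\delta=2$ there. This proves that (1) implies (3) in Theorem \ref{thm:main}. Theorem \ref{thm:exist} says that (3) implies (2), and (2) clearly implies (1).
\end{proof}

\section{Sporadic CM points on $X_1^D(N)_{/\Q}$}\label{sec:X1}

\begin{proof}[Proof of Theorem \ref{thm:X1}]
Put $c=2/3$ if $\CM(-3)$ is non-empty on $X_0^D(N)$. Failing that, put $c=1$ if $\CM(-4)$ is non-empty. In all other cases put $c=\dcm(X_0^D(N))$. By \cite[Prop.~10.1]{Sai24},
\[ \dcm(X_1^D(N))=c\,\phi(N)/2. \]
The seven pairs in the statement lie in $\mathcal Q$ and have $c=2$. For them $\delta(X_1^D(N))\le\phi(N)=\dcm(X_1^D(N))$, so there is no sporadic CM point. This is the argument already used in \cite{Sai24,PS25a}.

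Let $p$ be the least prime not dividing $DN$. By Theorem \ref{thm:bound}, the curve $X_1^D(N)$ has a sporadic CM point whenever
\begin{equation}\label{eq:crit}
\mu(D,N)>c\cdot\max\{151.3,\ \kappa_p\}.
\end{equation}
By \cite[Thm.~1.4]{Sai24}, only the pairs in $\mathcal F\cup\{(91,5)\}$ need attention. For these, the maximum in \eqref{eq:crit} is $172.8$ if $210\mid DN$, and $151.3$ otherwise. We have $c\le2h(\Delta)$ for the pairs in Table \ref{tab:56}, and $c\le2$ for the rest; for $(91,5)$ use $\Delta=-11$.

With these values, \eqref{eq:crit} holds for all such pairs with $\phi(N)>2$, except for the seven above, the $120$ in Table \ref{tab:X1}, and
\[ (15,7),\ (21,5),\ (33,5),\ (38,5),\ (46,5). \]
These last five are not in $\mathcal Q$, and they satisfy
\[ \dcm(X_1^D(N))=2<\delta(X_0^D(N))\le\delta(X_1^D(N)).\qedhere \]
\end{proof}

\renewcommand{\arraystretch}{1.25}

\begin{table}[h!]
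\centering
\begin{tabular}{|c|p{11.5cm}|}\hline
$N=1$&$D=$ 6, 10, 14, 15, 21, 22, 26, 33, 34, 35, 38, 39, 46, 51, 55, 57, 58, 62, 65, 69, 74, 77, 82, 86, 87, 94, 95, 106, 111, 118, 119, 122, 129, 134, 143, 146, 159, 166, 194, 206, 210, 215, 314, 330, 390, 510, 546\\ \hline
$D=6$&$N=$ 5, 7, 11, 13, 17, 19, 23, 29, 31, 37, 41, 71\\ \hline
$D=10$&$N=$ 3, 7, 11, 13, 17, 23, 29\\ \hline
$D=22$&$N=$ 3, 5, 7, 17\\ \hline
others&$(14,5)$, $(15,2)$, $(39,2)$\\ \hline
\end{tabular}
\caption{The set $\mathcal Q$ of $73$ pairs with $\delta(X_0^D(N))=2$, from \cite{PS25a}}
\label{tab:Q}
\end{table}

\begin{table}[h!]
\centering
\begin{tabular}{|c|p{12cm}|}\hline
$\Delta$&$(D,N)$\\ \hline
$-15$&$(15,34)$, $(21,38)_5$, $(33,16)_5$, $(35,12)$, $(39,10)$, $(39,31)_2$, $(55,8)_3$, $(77,6)_5$, $(87,8)_5$, $(111,2)$, $(111,4)$, $(143,2)$, $(143,4)_3$, $(215,2)_3$, $(215,3)_2$, $(335,2)_3$\\ \hline
$-20$&$(10,69)$, $(10,87)$, $(10,141)_7$, $(10,161)_3$, $(22,35)_3$, $(26,21)$, $(34,29)_3$, $(34,35)_3$, $(38,21)_5$, $(62,15)_7$, $(95,3)$, $(146,7)_3$, $(194,3)$\\ \hline
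$-24$&$(6,155)$, $(6,203)_5$, $(6,295)_7$, $(6,319)_5$, $(46,15)_7$, $(51,5)$, $(51,10)_7$, $(69,11)_2$, $(86,7)$, $(122,7)_3$, $(129,7)_2$, $(134,3)$, $(183,5)_2$, $(326,3)_5$, $(327,2)_5$\\ \hline
$-35$&$(10,77)$, $(10,119)_3$, $(10,191)_3$, $(14,39)$, $(14,87)_5$, $(134,9)_5$\\ \hline
$-36$&$(22,51)_5$\\ \hline
$-40$&$(6,287)_5$\\ \hline
$-51$&$(14,95)_3$\\ \hline
$-52$&$(390,7)_{11}$\\ \hline
$-23$&$(119,6)$\\ \hline
$-31$&$(51,20)$\\ \hline
\end{tabular}
\caption{The $56$ pairs of \S\ref{sec:56}, each with a discriminant $\Delta$ such that $\CM(\Delta)\ne\emptyset$. A subscript $p$ is a prime $p\nmid DN$ with $\mu(D,N)>4\kappa_p$}
\label{tab:56}
\end{table}

\begin{table}[h!]
\centering
\begin{tabular}{|c|p{11.5cm}|}\hline
$D$&$N$\\ \hline
6&5, 7, 13, 17, 19, 25, 29, 31, 35, 37, 41, 43, 47, 53, 55, 59, 77, 83, 95, 107, 115, 119, 121, 131, 155, 203\\ \hline
10&7, 9, 13, 19, 27, 33, 41, 47, 51, 53, 59, 69, 71, 77, 87, 119\\ \hline
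14&5, 9, 11, 13, 15, 17, 19, 23, 27, 31, 33, 39, 43, 47\\ \hline
15&8, 11, 14, 16, 17, 22, 23, 29, 34\\ \hline
21&8, 11, 16, 19, 23\\ \hline
22&5, 7, 9, 15, 23, 35\\ \hline
26&5, 7, 9, 11, 15, 17, 19, 21, 23\\ \hline
33&8, 16\\ \hline
34&5, 9, 11, 29\\ \hline
35&8, 9, 11, 12\\ \hline
38&7, 9, 11, 21\\ \hline
39&5, 7, 8, 10, 11\\ \hline
46&9, 11, 15\\ \hline
others&$(51,5)$, $(51,10)$, $(55,8)$, $(57,7)$, $(58,5)$, $(62,7)$, $(69,11)$, $(74,5)$, $(74,7)$, $(82,5)$, $(86,7)$, $(122,7)$, $(146,7)$\\ \hline
\end{tabular}
\caption{The $120$ pairs that Theorem \ref{thm:X1} leaves undecided}
\label{tab:X1}
\end{table}

\clearpage

\end{document}
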